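\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\DCay}{\overrightarrow{\Cay}}

\title{On the Hamilton cycle problem for nilpotent groups of order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Witte proved in 1986 that connected Cayley graphs of groups of prime-power order are Hamiltonian.
Extending his theorem to direct products of such groups, that is, to nilpotent groups, is a special case of Lov\'asz' conjecture that has been open even for two factors.
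We settle the case of two factors: every connected Cayley graph of a direct product of a $p$-group and a $q$-group, on at least three vertices, has a Hamilton cycle.
More generally, this holds for all connected graphs of order~$p^aq^b\geq 3$ with a vertex-transitive nilpotent group of automorphisms.
We also prove the directed version for digraphs of period at least~3, and this bound on the period is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a graph has a Hamilton cycle is hard in general, but graphs with many symmetries seem to have one almost without exception.
Symmetry also suggests how to find it: factor out a group of automorphisms, solve the problem in the smaller quotient, and lift the solution.
The lift, however, may fall apart into several cycles.
This paper is about preventing that from happening along an arbitrarily long sequence of lifts.

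\subsection{Lov\'asz' conjecture}

In 1969, Lov\'asz~\cite{Lov70} asked whether every finite connected vertex-transitive graph has a Hamilton path.
The main examples are \emph{Cayley graphs}.
For a group~$G$ with generating set~$S$, the graph $\Cay(G,S)$ has vertex set~$G$, and it joins $g$ to~$gs$ for all $g\in G$ and $s\in S$.
A conjecture going back to Rapaport-Strasser~\cite{RS59} says that $\Cay(G,S)$ has a Hamilton cycle whenever $|G|\geq 3$; see the survey~\cite{WG84}.
This is easy for abelian groups.
Keating and Witte~\cite{KW85} proved it when the commutator subgroup of~$G$ is cyclic of prime-power order, and Witte~\cite{Wit86} proved it for all $p$-groups.

\subsection{Nilpotent groups}

A finite group is \emph{nilpotent} if it is a direct product of groups of prime-power order.
These groups include both abelian groups and $p$-groups, so they are the natural next case of the conjecture.
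Ghaderpour and Morris~\cite{GM14} point out that it is not known how to carry Witte's theorem over to direct products, and they find Hamilton cycles when the commutator subgroup is cyclic.
Morris~\cite{Mor12} finds Hamilton \emph{paths} when $|S|=2$, and also when at most one factor is non-abelian.
For a $p$-group~$P$ and a $q$-group~$Q$, these results leave open the existence of a Hamilton cycle already for $P\times \ZZ_q$ with two generators, and for $P\times Q$ they leave open even the existence of a Hamilton path.

\subsection{Our results}

We solve the problem for two factors, with no assumption on the primes, the nilpotency class, or the generating set.

\begin{theorem}
\label{thm:cayley}
Let $p$ and $q$ be primes, let $P$ be a finite $p$-group, and let $Q$ be a finite $q$-group.
Every connected Cayley graph of $P\times Q$ with at least three vertices has a Hamilton cycle.
\end{theorem}

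The result extends to transitive actions with non-trivial vertex stabilizers.

\begin{theorem}
\label{thm:transitive}
Let $p$ and $q$ be primes, and let $\Gamma$ be a connected graph with $p^aq^b\geq 3$ vertices.
If some nilpotent group of automorphisms of~$\Gamma$ is vertex-transitive, then $\Gamma$ has a Hamilton cycle.
\end{theorem}

Witte's theorem holds for digraphs as well, but with two primes an additional hypothesis is needed.
The \emph{period} of a digraph is the greatest common divisor of the lengths of its directed cycles.

\begin{theorem}
\label{thm:directed}
Let $p$ and $q$ be primes, and let $\Gamma$ be a connected digraph with $p^aq^b$ vertices and period at least~3.
If some nilpotent group of automorphisms of~$\Gamma$ is vertex-transitive, then $\Gamma$ has a directed Hamilton cycle.
\end{theorem}

The bound~3 cannot be lowered.
Rankin~\cite{Ran48} observed that in an abelian Cayley digraph with two generators $s,t$, a directed Hamilton cycle leaves all vertices in a coset of~$\langle s-t\rangle$ by the same generator.
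This rules out such a cycle for $\ZZ_6$ with generators $2,3$, which has period~1.
It also rules it out for $\ZZ_2\times\ZZ_2\times\ZZ_3$ with $s=(1,0,1)$ and $t=(0,1,2)$, which has period~2, as none of $2s$, $s+t$, $2t$ generates~$\langle s-t\rangle$.

We do not settle the conjecture for nilpotent groups whose order has three or more prime divisors.
Section~\ref{sec:idea-switch} shows where the number of primes enters.

\subsection{Related work}

We mention three neighbouring lines of research.

\subsubsection{Graphs of prime-power order}

If a vertex-transitive graph has $p^a$ vertices, then a Sylow $p$-subgroup of its automorphism group is vertex-transitive.
Connected graphs of this kind were shown to be Hamiltonian by Maru\v{s}i\v{c}~\cite{Mar85} for $a\leq 3$, by Chen~\cite{Che98} for $a=4$, and by Zhang~\cite{Zha15} for $a=5$.
Very recently, Maghsoudi, Maru\v{s}i\v{c} and Miraftab~\cite{MMM26} proved this for all~$a$.
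Their theorem is the case $b=0$ of Theorem~\ref{thm:transitive}.

\subsubsection{Other classes of groups}

The Cayley graph conjecture has been confirmed for generalized dihedral groups by Chen, Ou, Qin, Xia and Yuan~\cite{COQXY}, and for groups whose order is a product of four distinct primes by Lehner, Maghsoudi and Miraftab~\cite{LMM26}.
All these groups are metabelian, whereas the groups in Theorem~\ref{thm:cayley} can have any derived length.

\subsubsection{Long cycles and dense graphs}

Li and Methuku~\cite{LM26} proved that connected vertex-transitive graphs have cycles of nearly linear length, and long cycles in nilpotent Cayley graphs are one ingredient of their work.
Hamilton cycles are known to exist when the degree is large compared to the order; see~\cite{CHM14,BJ26} and the references there.
Our theorems apply in every degree.

\subsection{Proof ideas}

We now explain the strategy informally, and we say which parts of it come from earlier papers.

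\subsubsection{Shifts and switches}

Our starting point is the solution by Merino, Mi\v{c}ka and M\"utze~\cite{MMM22} of Knuth's symmetric middle levels problem.
They glue together a Hamilton cycle in the quotient of a graph by a cyclic group.
Walking once around this cycle moves us by a group element, its \emph{shift}, and the cycle lifts to a Hamilton cycle exactly if the shift generates the group.
A wrong shift is corrected by \emph{switches}, which are parallel edges of the quotient.
Exchanging one such edge for another alters the shift, but not the order in which the orbits are visited.

Our groups are far from cyclic, so we lift many times.
We record a Hamilton cycle of a quotient together with its switches, and we call this a \emph{ring}.
In each step we spend some switches on correcting the shift, and we keep the others for later.

\subsubsection{Maintaining a supply of switches}
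\label{sec:idea-switch}

In a cyclic $p$-group, one switch is enough to correct the shift.
In~$\ZZ_6$ it is not, as the two available shifts may be~2 and~3.
We show that for two primes, three switches always suffice.
This is false for three primes, as three switches in~$\ZZ_{30}$ may produce only the shifts $2,3,4,5$.

The main task is therefore to have enough switches at every step.
Our key observation is that lifting replenishes them.
A lift whose degree is divisible by~$q$ turns every kept switch into at least $q$ copies that behave identically with respect to the prime~$p$, because the two Sylow subgroups commute.
For odd~$q$, this redundancy carries the process through to the end (Proposition~\ref{prop:switch}).

\subsubsection{Finding the first cycle}

To start the process, we need a Hamilton cycle in a cyclic or nearly dihedral quotient that passes through switches in sufficiently many places.
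This is where edges have to be traversed in both directions.
In most cases we write down an explicit cycle in a torus.
For $G=\ZZ_2\times Q$ we instead lift two disjoint cycles side by side, and we glue them at the first step at which the edges between them become twisted.

\subsubsection{Comparison to previous work}

The viewpoint of shifts and switches, and these two terms, are taken from~\cite{MMM22}.
For Cayley graphs the underlying ideas are older.
The lifting criterion is the Factor Group Lemma~\cite{WG84}, and modifying a quotient cycle to change its shift is a method of Maru\v{s}i\v{c}~\cite{Mar83}.
Using parallel edges along a subnormal series is the heart of the arguments of Witte~\cite{Wit86} and Morris~\cite{Mor12}, and Section~\ref{sec:rings} is essentially a reformulation of their method.
The paper~\cite{MMM26} also extends Witte's theorem by an argument on cyclically arranged layers, and we claim no novelty for the one-prime case of Section~\ref{sec:stab}.
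The new contributions are in Sections~\ref{sec:switch} and~\ref{sec:first}.

\subsection{Outline of this paper}

Section~\ref{sec:prel} fixes notation.
In Section~\ref{sec:rings} we define rings and show how to lift them, and in Section~\ref{sec:switch} we prove that rings with enough switches are Hamiltonian.
In Section~\ref{sec:first} we find such rings in Cayley graphs, which proves Theorem~\ref{thm:cayley}.
Section~\ref{sec:stab} deals with vertex stabilizers and contains the proofs of Theorems~\ref{thm:transitive} and~\ref{thm:directed}.

\section{Preliminaries}
\label{sec:prel}

In this section we collect the conventions and standard facts that are used later.

\subsection{Graphs and digraphs}

We regard a graph as a digraph with two opposite arcs for each edge.
A digraph is \emph{Hamiltonian} if its vertices can be ordered cyclically with an arc from each vertex to the next, where we allow cycles of length~1 and~2.
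For graphs with at least three vertices this is the usual notion.
The Cayley digraph $\DCay(G,S)$ has the arcs $(g,gs)$ for $g\in G$ and $s\in S$.
We write $S^\pm:=S\cup S^{-1}$ and $S-s:=S\setminus\{s\}$, so $\Cay(G,S)=\DCay(G,S^\pm)$.

\subsection{Groups}

From now on $p$ and $q$ are distinct primes, and all groups are nilpotent of order $p^aq^b$ with $a,b\geq 0$.
Definitions made for one of the two primes also apply to the other.
A group~$N$ is the direct product $N_p\times N_q$ of its Sylow subgroups, which we call its \emph{$p$-part} and \emph{$q$-part}, and we write $g=g_pg_q$ accordingly.
With $\Phi$ denoting the Frattini subgroup, we define
\[ V_p(N):=N_p/\Phi(N_p). \]
This is a vector space over~$\ZZ_p$, which we write additively and view as a quotient of~$N$.
By Burnside's basis theorem, a subgroup of~$N$ contains~$N_p$ if and only if it maps onto~$V_p(N)$.
Consequently, $N_p$ is cyclic if and only if $\dim V_p(N)\leq 1$, and the normal closure of a proper subgroup is proper.
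For a normal subgroup~$K$, the space $V_p(N/K)$ is the quotient of~$V_p(N)$ by the image of~$K$.
For these facts, and for the transfer homomorphism, see~\cite{Rob96}.

The only result on Hamilton cycles that we use without proof is the following.

\begin{theorem}[Keating and Witte~\cite{KW85}]
\label{thm:KW}
If the commutator subgroup of a finite group of order at least~3 is cyclic of prime-power order (possibly trivial), then all connected Cayley graphs of this group are Hamiltonian.
\end{theorem}

\section{Rings}
\label{sec:rings}

In this section we introduce the objects that are lifted, and we treat the case of a single prime.

\subsection{Layers and shifts}

A \emph{ring} over a group~$N$ is a sequence $\bT=(T_1,\ldots,T_k)$ of non-empty subsets of~$N$, called \emph{layers}.
Layers with different indices count as different, even if they are equal as sets.
The layers with at least two elements are the switches.
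The digraph~$D(\bT)$ has the vertex set $N\times\ZZ_k$ and an arc from $(g,i)$ to $(gt,i+1)$ for every $t\in T_i$, and $\bT$ is \emph{Hamiltonian} if $D(\bT)$ is.
To \emph{restrict} a ring means to replace some layers by non-empty subsets, which only deletes arcs.

Rings arise from Hamilton cycles in quotients, in the following way.

\begin{lemma}
\label{lem:orbits}
Let $N$ act on a digraph~$\Gamma$, freely on the vertices, let $v_1,\ldots,v_k$ be a system of representatives of the orbits, and put $v_{k+1}:=v_1$.
Let $\bT$ be a ring over~$N$ such that $(v_i,tv_{i+1})$ is an arc for all $i$ and $t\in T_i$.
Then $(g,i)\mapsto gv_i$ embeds $D(\bT)$ as a spanning subdigraph of~$\Gamma$.
\end{lemma}

\begin{proof}
The map is a bijection, and $(gv_i,gtv_{i+1})$ is the image of an arc under~$g$.
\end{proof}

A \emph{shift} of~$\bT$ is a product $t_1\cdots t_k$ with $t_i\in T_i$.
The next lemma is the Factor Group Lemma in this language.

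\begin{lemma}
\label{lem:shift}
If some shift of~$\bT$ generates~$N$, then $\bT$ is Hamiltonian.
\end{lemma}

\begin{proof}
Follow the arcs given by the factors $t_1,\ldots,t_k$ of this shift, $|N|$ times in a row.
\end{proof}

For a family~$I$ of subsets of~$N$, let $\Delta_N(I)$ be the smallest normal subgroup modulo which each member of~$I$ is a single element.
It is the normal closure of all sets $TT^{-1}$ with $T\in I$.
We omit the subscript when the group is clear, and for a single set we write $\Delta(T)$.
Note that $\Delta(T^{-1})=\Delta(T)$.
Let $W_p(I)$ be the image of~$\Delta(I)$ in~$V_p(N)$.
It is spanned by the differences of elements that lie in a common member of~$I$.

We call $I$ \emph{$p$-spanning} if $W_p(I)=V_p(N)$, and \emph{spanning} if it is both $p$-spanning and $q$-spanning, that is, if $\Delta(I)=N$.
A single set with these properties is called \emph{$p$-full} or \emph{full}, respectively.
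A ring~$\bT$ is \emph{connected} if $N$ is generated by $\Delta(\bT)$ and a shift.
Spanning rings are connected, and both properties pass to the image $\bT/K$ of~$\bT$ in any quotient~$N/K$.

\subsection{Lifting a ring}

Two layers are \emph{$p$-twins} if their images in~$V_p(N)$ are translates of each other.
This is an equivalence relation, and twins remain twins in every quotient.
A spanning ring is \emph{$q$-rich} if the layers that lie in classes of at least~$q$ mutual $p$-twins form a $p$-spanning family.

The following lemma describes one lifting step, and it shows that the kept switches multiply.

\begin{lemma}
\label{lem:lift}
Let $I$ be a family of layers of a ring~$\bT$ over~$N$, let $K:=\Delta(I)$ and $F:=N/K$, and suppose that $\bT/K$ is Hamiltonian.
Then there is a spanning ring~$\bT'$ over~$K$ such that $D(\bT')$ embeds as a spanning subdigraph of~$D(\bT)$.
Each $T\in I$ gives rise to $|F|$ layers of~$\bT'$, its \emph{copies}, and we have the following:
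\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $q$ divides~$|F|$, then $\bT'$ is $q$-rich.
\item If $F$ is a $p$-group, so that $K_q=N_q$, then $W_q(T')=W_q(T)$ for each copy~$T'$ of~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group~$K$ acts freely on~$D(\bT)$ by left multiplication, and its orbits are the vertices of~$D(\bT/K)$.
Choose representatives $v_j=(g_j,i_j)$ in the order of a Hamilton cycle, and apply Lemma~\ref{lem:orbits} with the non-empty sets $T_j':=K\cap g_jT_{i_j}g_{j+1}^{-1}$.
If $T=T_{i_j}$ belongs to~$I$, then it lies in one coset of~$K$, and therefore
\begin{equation}
\label{eq:copy}
T_j'=g_jTg_{j+1}^{-1} \quad\text{and}\quad T_j'T_j'^{-1}=g_j\,TT^{-1}g_j^{-1}.
\end{equation}
These layers are the copies of~$T$, and the corresponding elements~$g_j$ form a transversal of~$K$ in~$N$.
Hence every $N$-conjugate of~$TT^{-1}$ is a $K$-conjugate of some $T_j'T_j'^{-1}$, so $\bT'$ is spanning.

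If $g_j$ and $g_l$ have the same $p$-part modulo~$K$, then conjugation by them induces the same map on~$V_p(K)$, and the two copies are $p$-twins.
So every copy lies in a class of at least $|F_q|$ twins, which gives~(i).
Claim~(ii) follows from~\eqref{eq:copy}, as conjugation acts trivially on~$V_q(N)$.
\end{proof}

We often combine this lemma with a restriction.
To \emph{keep} subsets $B_i\subseteq T_i$ of some of the layers means to restrict these layers to the sets~$B_i$, and to take the family of these sets as~$I$.
The letters $K$ and~$F$ then have the meaning above, and the \emph{quotient ring} is the restricted ring modulo~$K$.

\subsection{A single prime}

The next lemma selects subsets to keep so that $F_p$ becomes cyclic with a good shift.

\begin{lemma}
\label{lem:extend}
Let $\bT$ be a connected ring over~$N$, and let $\bB$ be a restriction of~$\bT$ with a shift~$\sigma$ whose image in~$V_p(N)$ is not in~$W_p(\bB)$.
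Then $\bB$ can be enlarged to a restriction~$\bB'$ of~$\bT$ such that the $p$-part of $N/\Delta(\bB')$ is non-trivial and generated by~$\sigma_p$.
Moreover, if $N_p\neq 1$, then such a ring~$\bB$ exists.
\end{lemma}

\begin{proof}
We compute in~$V_p(N)$.
Enlarge~$\bB$ to a maximal restriction~$\bB'$ with $\sigma\notin W_p(\bB')$.
For $t\in T_i\setminus B_i'$ and $b\in B_i'$, maximality gives $\sigma\in W_p(\bB')+\langle t-b\rangle$, and so $t-b\in W_p(\bB')+\langle\sigma\rangle$.
As $\bT$ is connected, we get $V_p(N)=W_p(\bB')\oplus\langle\sigma\rangle$, as required.

If all shifts were zero in~$V_p(N)$, then we would have $W_p(\bT)=0$, and connectivity would give $N_p=1$.
So for $N_p\neq 1$ we can take a ring~$\bB$ consisting of singletons.
\end{proof}

This yields Witte's theorem~\cite{Wit86} in the form in which we need it.

\begin{proposition}
\label{prop:witte}
Every connected ring over a group of prime-power order is Hamiltonian.
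\end{proposition}

\begin{proof}
This is clear for the trivial group.
Otherwise keep all layers of the ring~$\bB'$ from Lemma~\ref{lem:extend}.
The quotient ring is Hamiltonian by Lemma~\ref{lem:shift}, so Lemma~\ref{lem:lift} gives a spanning ring over a smaller group, and we apply induction.
\end{proof}

\section{Switches}
\label{sec:switch}

In this section we carry out the plan from Section~\ref{sec:idea-switch}.
Throughout, $q$ is odd, while $p$ may equal~2.

\subsection{Correcting the shift}

We first show that three switches are enough in a cyclic group.

\begin{lemma}
\label{lem:three}
A spanning ring over a cyclic group with three $q$-full layers is Hamiltonian.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:witte} we may assume that $N_p,N_q\neq 1$.
By Lemma~\ref{lem:shift} we need a shift whose image in $V_p(N)\times V_q(N)=\ZZ_p\times\ZZ_q$ has two non-zero coordinates.
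If one of the three layers is constant in the first coordinate, then we make the first coordinate non-zero using the other layers of the ring, and afterwards we adjust the second one using this layer.

Otherwise each of the three layers is non-constant in both coordinates, so it contains two elements that differ in both.
Restrict the three layers to such pairs and all other layers to singletons.
The eight remaining choices are the vertices of a 3-cube, and for either coordinate, the choices for which it vanishes form an independent set.
If these two sets cover the cube, then they are its two colour classes.
In this case the second coordinate vanishes at one vertex and at all three vertices at distance~2 from it.
The changes $x_1,x_2,x_3\neq 0$ of this coordinate along the edges at that vertex then satisfy $x_1+x_2=x_1+x_3=x_2+x_3=0$.
This gives $2x_1=0$, which is impossible for odd~$q$.
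\end{proof}

\subsection{Rings with enough switches}

The following proposition is the core of the paper.
Its four parts are proved by a common induction.

\begin{proposition}
\label{prop:switch}
Let $q$ be odd.
A spanning ring~$\bT$ over~$N$ is Hamiltonian in each of the following cases:
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item $p$ is odd, $N_q$ is cyclic, and $\bT$ has three $q$-full layers.
\item $\bT$ has four $q$-full layers.
\item $p\neq 3$, and $\bT$ has three full layers that are $p$-twins.
\item $\bT$ is $q$-rich.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on~$|N|$, and for each order we prove (a)--(d) in turn.
By Proposition~\ref{prop:witte} we may assume that $N_p,N_q\neq 1$.
A ring over a group of order at most~$|N|$ is Hamiltonian as soon as we can keep some sets so that one of the following holds:
\begin{enumerate}[leftmargin=10mm]
\item[(P)] $F$ is a non-trivial $p$-group, the quotient ring is connected, and the number of kept $q$-full sets is at least~$4/|F|$.
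\item[(Q)] $q$ divides~$|F|$, and the quotient ring is Hamiltonian.
\end{enumerate}
Indeed, under~(P) the quotient ring is Hamiltonian by Proposition~\ref{prop:witte}.
So in both situations Lemma~\ref{lem:lift} gives a ring over a smaller group, and this ring satisfies~(b) or~(d), respectively.
We denote the layers in the hypotheses by $T_1,T_2,\ldots$, as their place in the ring is irrelevant.

\medskip
\textbf{Part~(a).}
If $N_p$ is cyclic, apply Lemma~\ref{lem:three}.
Otherwise, if $T_1$ is not $p$-full, keep~$T_1$, and if $T_1$ is $p$-full, keep a $q$-full two-element subset of~$T_2$.
Either way the restricted ring is spanning, and $F$ is a non-trivial $p$-group.
Proposition~\ref{prop:witte} and Lemma~\ref{lem:lift} give a ring with $|F|\geq 3$ layers that are $q$-full, to which (a) applies by induction.

\medskip
\textbf{Part~(b).}
If two of $T_1,\ldots,T_4$ together are not $p$-spanning, keep them and use~(P).
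So assume that any two of them are spanning.
If $q$-full subsets of two of these layers together are not $p$-spanning, keep these subsets.
The other two layers are still spanning, so (P) applies again.
We may therefore restrict each~$T_i$ to a minimal $q$-full subset, and still assume that any two of them are spanning.
We then have $|T_i|=r+1$ for $r:=\dim V_q(N)$.

For $t\in T_1$, consider keeping~$T_1-t$, and put $F^t:=N/\Delta(T_1-t)$.
The $q$-part of~$F^t$ is cyclic and non-trivial, the quotient ring is spanning, and $T_2,T_3,T_4$ are $q$-full in it.
By~(Q), it is enough to find one~$t$ for which this quotient ring is Hamiltonian.
For odd~$p$ every~$t$ works by~(a), so let $p=2$.

If some $W_2(T_i)$ has codimension at least~2 in~$V_2(N)$, keep~$T_i$ and use~(P).
If some $W_2(T_1-t)$ has codimension at most~1, then $F^t$ is cyclic and Lemma~\ref{lem:three} applies.
We may thus assume that every $W_2(T_i)$ has codimension at most~1, and that every $W_2(T_1-t)$ has codimension exactly~2.
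For $r=1$ this would make the spaces $W_2(T_i)$ four distinct one-dimensional subspaces of~$\ZZ_2^2$, which is impossible.
So $|T_1|\geq 3$, and the spaces $W_2(T_1-t)$ together span~$W_2(T_1)$.
As $W_2(T_1)+W_2(T_2)=V_2(N)$ and $W_2(T_2)$ has codimension at most~1, there is a~$t$ with $W_2(T_1-t)+W_2(T_2)=V_2(N)$.

We now work in the quotient ring over this group~$F^t$, where $V_2(F^t)=\ZZ_2^2$ and $T_2$ is full.
Call a two-element subset of a layer \emph{active} if it is $q$-full, and let its \emph{direction} be the difference of its elements in~$\ZZ_2^2$.
The active pairs in~$T_2$ are the edges of a connected complete multipartite graph on~$T_2$.
Hence their directions include two of the three non-zero vectors.
Choose active pairs in~$T_3$ and~$T_4$, with directions $d_3$ and~$d_4$.
If $d_3,d_4$ are linearly dependent, keep these two pairs.
Otherwise some active pair in~$T_2$ has direction $d_3$ or~$d_4$, say~$d_3$, and we keep it together with the pair in~$T_3$.
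In both cases the two kept pairs are not 2-spanning, but the restricted ring is spanning, because of~$T_2$ in the first case and because of $d_3$ and~$d_4$ in the second.
So the ring over~$F^t$ is Hamiltonian by~(P).

\medskip
\textbf{Part~(c).}
As $T_1,T_2,T_3$ are $p$-full twins, we can choose subsets $\{t_{i,0},\ldots,t_{i,n}\}\subseteq T_i$ that map to affine bases of~$V_p(N)$, such that the differences $t_{i,j}-t_{i,0}$ in~$V_p(N)$ do not depend on~$i$.
If one of these subsets is not $q$-full, keep it.
Then $F$ is a non-trivial $q$-group and the quotient ring is spanning, so (Q) applies by Proposition~\ref{prop:witte}.
Otherwise restrict $T_1,T_2,T_3$ to these subsets, and all other layers to singletons.

For $j=0,\ldots,n$, let $\varphi_j$ be the linear functional on~$V_p(N)$ that is constant on each set $T_i-t_{i,j}$ and larger by~1 on~$t_{i,j}$.
The sum of all~$\varphi_j$ is constant on an affine basis, so it is zero.
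Let $c_j$ be the value of~$\varphi_j$ on the shifts that use none of $t_{1,j},t_{2,j},t_{3,j}$.
Evaluating $\sum_j\varphi_j$ on any one shift gives $\sum_j c_j+3=0$.
As $p\neq 3$, we can fix~$j$ with $c_j\neq 0$.
Put $B_i:=T_i-t_{i,j}$.
Then $W_p(B_i)=\ker\varphi_j$, and $W_q(B_i)$ has codimension at most~1.

If $B_1,B_2,B_3$ are all $q$-full, keep all three.
Then $F$ is a non-trivial cyclic $p$-group generated by the shift, and (P) applies.
Otherwise we have, say, $W_q(B_1)=\ker\psi$ for a functional $\psi\neq 0$ on~$V_q(N)$.
By Lemma~\ref{lem:shift} and~(Q), it is enough to find an index~$i$ with $W_q(B_i)=\ker\psi$, and a shift that uses an element of~$B_i$ and on which neither $\varphi_j$ nor~$\psi$ vanishes.

If $\psi$ is not constant on~$B_2$ or not constant on~$B_3$, then there is such a shift with factors from $B_1,B_2,B_3$, and we take $i=1$.
Otherwise $W_q(B_i)=\ker\psi$ for all three~$i$.
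The shifts that use $t_{i,j}$ exactly for the indices~$i$ in a set $J\subseteq\{1,2,3\}$ then have
\[ \varphi_j=c_j+|J| \quad\text{and}\quad \psi=c+\sum_{i\in J}x_i \]
for some $c\in\ZZ_q$ and non-zero $x_1,x_2,x_3\in\ZZ_q$.
We need a proper subset~$J$ for which both values are non-zero.
If $c\neq 0$, take $J=\emptyset$.
If $c=0$ and $c_j+1\neq 0$, take a singleton.
If $c=0$ and $c_j+1=0$, take a pair $\{i,l\}$ with $x_i+x_l\neq 0$, which exists because $q$ is odd.

\medskip
\textbf{Part~(d).}
Keep a maximal family~$I$ of layers that is not $q$-spanning, and let $J$ be the family of the remaining layers.
Then $q$ divides~$|F|$, the family~$J$ is spanning in the quotient ring, and each of its members is $q$-full there.
By~(Q) it remains to show that the quotient ring is Hamiltonian.
This follows from Proposition~\ref{prop:witte} if $F_p=1$, and from~(b) if $|J|\geq 4$.
So let $F_p\neq 1$ and $|J|\leq 3$.
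As $\bT$ is $q$-rich, some class of at least~$q$ twins consists of layers~$T$ with $W_p(T)\not\subseteq W_p(I)$.
This class is contained in~$J$, so it equals~$J$, and $q=3$.
In particular, $p\neq 3$.
Twins have the same space~$W_p$, so each member of~$J$ is full in the quotient ring, and (c) applies.
\end{proof}

\subsection{Two consequences}

We will mostly apply the proposition through the following criterion.

\begin{lemma}
\label{lem:criterion}
Let $q$ be odd, let $\bT$ be a spanning ring, and let $I$ be a family of its layers that is not $q$-spanning.
Then $\bT$ is Hamiltonian if
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item $I$ is $p$-spanning, or
\item there are four layers~$T$ for which $I\cup\{T\}$ is $q$-spanning.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep~$I$.
The quotient ring is Hamiltonian by Proposition~\ref{prop:witte} or Proposition~\ref{prop:switch}~(b), respectively.
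Now apply Lemma~\ref{lem:lift}~(i) and Proposition~\ref{prop:switch}~(d).
\end{proof}

We say that a generating set~$S$ of~$G$ is \emph{$k$-uniform} if some homomorphism $G\to\ZZ_k$ maps all elements of~$S$ to~1.
The next lemma is the Cayley case of Theorem~\ref{thm:directed}.

\begin{lemma}
\label{lem:uniform}
If $S$ is $k$-uniform for some $k\geq 3$, then $\DCay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
This digraph is $D(\bT)$ for the ring $\bT=(S)$.
Keep~$S$.
Then $F$ is generated by the shift and $k$ divides~$|F|$, so Lemma~\ref{lem:lift} applies.
If $|F|$ has an odd prime divisor, call this prime~$q$; the lifted ring is then $q$-rich.
Otherwise $F$ is a 2-group of order at least~4, so $S$ is $q$-full, and the lifted ring has four $q$-full layers.
In both cases Proposition~\ref{prop:switch} finishes the proof.
\end{proof}

\section{Rings in Cayley graphs}
\label{sec:first}

In this section we construct the first ring, and we prove Theorem~\ref{thm:cayley}.
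Until Section~\ref{sec:proof-cayley} we assume that
\begin{equation}
\label{eq:assume}
\text{$G_p,G_q\neq 1$, and $S$ is a minimal generating set of~$G$ that is not $k$-uniform for any $k\geq 3$.}
\end{equation}
We call $s\in S$ \emph{$p$-essential} if $S-s$ does not span~$V_p(G)$.
Equivalently, there is a homomorphism $G\to\ZZ_p$, the \emph{indicator} of~$s$, that maps $s$ to~1 and $S-s$ to~0.
By minimality, each generator is $p$-essential or $q$-essential.
If all of them are $p$-essential, then the sum of their indicators shows that $S$ is $p$-uniform.

\subsection{Periodic words}

Let $N$ be a normal subgroup of~$G$.
Let $\cB$ be a family of non-empty subsets of~$S^\pm$, called \emph{classes}, each contained in a coset of~$N$, and put $U:=\Delta_G(\cB)\leq N$.
Consider a word $w=s_1\cdots s_k$ in which every letter is taken from a specified class~$B$ or from its inverse~$B^{-1}$.
We call $w$ \emph{periodic modulo~$N$} if the products $g_i:=s_1\cdots s_{i-1}$, $i=1,\ldots,k$, form a transversal of~$N$ and $s_1\cdots s_k\in N$.
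So $w$ traces a Hamilton cycle in the quotient graph.

Put $g_{k+1}:=g_1=1$.
If $s_i$ is taken from~$B$, we define $T_i:=g_iBg_{i+1}^{-1}$, and we call this a \emph{$B$-layer at position~$g_iN$}.
If $s_i$ is taken from~$B^{-1}$, then $T_i:=g_iB^{-1}g_{i+1}^{-1}$ is a $B$-layer at position~$g_{i+1}N$.
For $B=B^{-1}$ the layer has both positions.
The two components of a position in $(G/N)_p\times(G/N)_q$ are its \emph{$p$-position} and \emph{$q$-position}.
We obtain a ring~$\bT(w)$ over~$N$, and $s_1\cdots s_k$ is one of its shifts, which we call the \emph{shift of~$w$}.

We say that $w$ \emph{$p$-covers}~$B$ if there are $B$-layers at all $p$-positions, or if $G_p$ is abelian and there is at least one $B$-layer.
It is \emph{covering} if it $p$-covers and $q$-covers all classes with at least two elements.
The following lemma collects what we need about these notions.

\begin{lemma}
\label{lem:word}
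Let $w$ be periodic modulo~$N$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $\bT(w)$ is Hamiltonian, then so is $\Cay(G,S)$.
\item For a $B$-layer~$T$ at position~$gN$, the group $\Delta_N(T)$ is the normal closure of $gBB^{-1}g^{-1}$ in~$N$.
Its $p$-part depends only on~$B$ and the $p$-position.
If $w$ $p$-covers~$B$, then these $p$-parts together generate $\Delta_G(B)_p$.
\item If the shift of~$w$ generates~$N/U$, then $w^{|N/U|}$ is periodic modulo~$U$, and the positions of its $B$-layers are all preimages of those for~$w$.
\item If $w$ is covering, its shift generates~$N/U$, and $|N/U|$ has an odd prime divisor, then $\Cay(G,S)$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~(i) is Lemma~\ref{lem:orbits}.
In~(ii), $T$ or~$T^{-1}$ has the form $gBh^{-1}$, which gives the first statement.
The other two follow, as conjugation by~$g$ acts on~$G_p$ in the same way as conjugation by~$g_p$.
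For~(iii), the prefixes of the repeated word are the elements $\sigma^jg_i$, where $\sigma$ is the shift.
For~(iv), keep all layers.
Then $K=U$ by~(ii), and we apply Lemmas~\ref{lem:shift} and~\ref{lem:lift}~(i) and Proposition~\ref{prop:switch}~(d), with the odd prime in the role of~$q$.
\end{proof}

\subsection{Groups of odd order}

For odd order, the first cycle lies in a $p\times q$ torus.

\begin{lemma}
\label{lem:odd}
If $|G|$ is odd, then $\Cay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $3\leq p<q$.
We use two classes, the set~$X$ of $p$-essential generators and $Y:=S\setminus X$, whose elements are $q$-essential.
Both are non-empty by~\eqref{eq:assume}, and we fix $x\in X$ and $y\in Y$.
Sums of indicators give a homomorphism $G\to\ZZ_p\times\ZZ_q$ with $X\mapsto(1,0)$ and $Y\mapsto(0,1)$.
Let $N$ be its kernel.
We refer to $p$-positions as \emph{columns} and to $q$-positions as \emph{rows}.

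The group $G/U$ is generated by $x$ and~$y$.
If $V_p(G/U)$ or $V_q(G/U)$ had dimension~2, then $x,y$ would be a basis of it, and $S$ would be $p$-uniform or $q$-uniform.
So $G/U$ is cyclic, and the two parts of~$N/U$ are generated by $(x^p)_p$ and~$(y^q)_q$, respectively.
Consider the words
\begin{align*}
w_0&:=y\,(xy^{-1}xy)^{(p-1)/2}\,y\,(x^{p-1}yx^{1-p}y)^{(q-3)/2}\,x^{1-p}y, \\
w_\pm&:=(x^{\pm(p-1)}y)^p\,(x^{p-1}yx^{1-p}y)^{(q-p)/2}.
\end{align*}
The first one zigzags through rows~0 and~1 and then traverses the other rows one after the other, and the words~$w_\pm$ traverse all rows one after the other.
All three are periodic modulo~$N$.
Their shifts modulo~$U$ are $y^q$ and $x^{\pm p(p-1)}y^q$.

Each of the words has layers of both classes in every row.
In~$w_\pm$, the first $p$ of the $Y$-layers lie in distinct columns, and the $X$-layers of rows~0 and~1 each miss a single column, not the same one.
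In~$w_0$, row~0 has $Y$-layers in all columns, while the $X$-layers of rows~2 and~$q-1$ miss only the column $p-2$ and~$p-1$, respectively.
So all three words are covering.
We also see that in~$w_0$,
\begin{itemize}[leftmargin=10mm]
\item[$(*)$] any two layers of one class are linked by a sequence of layers of this class in which consecutive members share a row or a column.
\end{itemize}

\textbf{Case 1:} $y^q$ does not generate~$N/U$.
Then $(N/U)_p$ is non-trivial and not generated by~$(y^q)_p$, so the $p$-parts of the shifts of both $w_+$ and~$w_-$ generate it.
The product of these two shifts is~$y^{2q}$, so the $q$-part of one of them generates~$(N/U)_q$.
Lemma~\ref{lem:word}~(iv) applies to the corresponding word.

\textbf{Case 2:} $y^q$ generates~$N/U$.
If $N\neq U$, then Lemma~\ref{lem:word}~(iv) applies to~$w_0$.
If $N=U=1$, then $w_0$ is a Hamilton cycle.
Otherwise $\bT(w_0)$ is a spanning ring over $U\neq 1$, and we keep a maximal family~$I$ of layers that is not spanning.
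All other layers are full in the quotient ring.
If $|F|$ is a prime power, then this ring is Hamiltonian by Proposition~\ref{prop:witte}.
If not, then a layer~$T$ belongs to~$I$ if and only if the image of~$\Delta(T)$ in~$F$ has trivial $p$-part, and also if and only if it has trivial $q$-part.
By Lemma~\ref{lem:word}~(ii) and~$(*)$, all layers of one class therefore lie outside of~$I$.
There are at least $q\geq 5$ of them, so the quotient ring is Hamiltonian by Proposition~\ref{prop:switch}~(b).
As $|F|>1$ is odd, Lemma~\ref{lem:lift}~(i) and Proposition~\ref{prop:switch}~(d), applied with a prime divisor of~$|F|$ in the role of~$q$, complete the proof.
\end{proof}

\subsection{Bipartite graphs}

From here on we let $p=2$.
The Cayley graph is bipartite exactly if $S$ is 2-uniform.
The argument of Lemma~\ref{lem:uniform} may then produce only two switches, and we obtain more by also using the inverses of the generators.

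\begin{lemma}
\label{lem:bipartite}
If $S$ is 2-uniform, then $\Cay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Suppose first that some $t\in S$ is not 2-essential, so it is $q$-essential.
Let $N$ be the kernel of the homomorphism $G\to\ZZ_2$ with $S\mapsto 1$, and use the classes $(S-t)^\pm$ and~$\{t\}$.
In~$G/U$, all of $S-t$ becomes one involution~$b$, which generates the 2-part, while $t_q$ generates the non-trivial $q$-part.
The word~$bt$ is covering and its shift generates $N/U=(G/U)_q$, so Lemma~\ref{lem:word}~(iv) applies.

We may thus assume that $S$ maps to a basis of~$V_2(G)$, and we have $|S|\geq 2$ by~\eqref{eq:assume}.
For a partition of~$S$ into non-empty sets $X$ and~$Y$, use the classes $X^\pm$ and~$Y^\pm$, and put $N:=U$.
Then $G/U$ is generated by two involutions $x,y$ and maps onto~$\ZZ_2^2$, so it is a dihedral 2-group of order $2n\geq 4$.
The word $(xy)^n$ is covering.
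It gives a spanning ring~$\bT$ over~$U$ with $n$ layers of each class.
We have $U_q=G_q$, and as $q$ is odd,
\begin{equation}
\label{eq:Wq}
\text{$W_q(gZ^\pm h^{-1})$ is the span of~$Z$ in~$V_q(G)$}
\end{equation}
for every subset $gZ^\pm h^{-1}$ of a layer with $\emptyset\neq Z\subseteq S$.

If every single generator spans~$V_q(G)$, then for any partition all $2n$ layers are $q$-full, and Proposition~\ref{prop:switch}~(b) applies.
Otherwise we take for~$X$ a maximal non-empty subset of~$S$ that does not span~$V_q(G)$.
If $n\geq 4$, then Lemma~\ref{lem:criterion}~(ii) applies to the family of $X^\pm$-layers.
So let $n=2$.

\textbf{Case 1:} $|S|\geq 3$.
Split one of the sets $X,Y$ into non-empty parts $Z_1,Z_2$, and restrict its two layers to the subsets given by $Z_1^\pm$ and~$Z_2^\pm$, respectively.
The homomorphism $G\to\ZZ_2$ with $Z_1\mapsto 1$ and $S\setminus Z_1\mapsto 0$ is constant on each layer of the restricted ring, and it maps every shift of this ring to~1.
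So Lemma~\ref{lem:extend} applies, and we keep all four layers of the resulting ring~$\bB'$.
They are $q$-spanning by~\eqref{eq:Wq}, so $F$ is a non-trivial 2-group generated by the shift.
In the lifted ring, the copies of the two layers that came from~$X^\pm$ together yield the span of~$X$ in~$V_q(G)$, by Lemma~\ref{lem:lift}~(ii).
The other two layers have at least four copies, and adding any one of them yields all of~$V_q(G)$.
So Lemma~\ref{lem:criterion}~(ii) applies.

\textbf{Case 2:} $X=\{a\}$ and $Y=\{b\}$.
Then $b$ is $q$-essential, so $a$ is not, by~\eqref{eq:assume}, and $G_q=\langle b_q\rangle$.
Hence the two $Y^\pm$-layers are $q$-full.
If they are not 2-spanning, keep them.
Proposition~\ref{prop:witte} and Lemma~\ref{lem:lift} then give a ring with four $q$-full layers, and Proposition~\ref{prop:switch}~(b) applies.

Otherwise we show that $U_2=\Phi(G_2)$ is cyclic.
As this group contains the commutator subgroup of~$G$, Theorem~\ref{thm:KW} then finishes the proof.
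We compute in $G_2/\Phi(U_2)$, where the image~$V$ of~$U_2$ is generated by $u:=b^2$ and $v:=ab^2a^{-1}$.
Suppose that $V\cong\ZZ_2^2$.
Conjugation by~$a$ swaps $u$ and~$v$, as $a^2\in V$.
The group induced on~$V$ is a 2-group, so it has order~2, and as $b$ fixes~$u$, it acts trivially.
Thus $uv$ is central.
The elements $a^2,(ab)^2\in V$ commute with $a$ and~$ab$, respectively, so they are fixed by the swap and lie in~$\langle uv\rangle$.
It follows that $aba^{-1}=(ab)^2b^{-1}a^{-2}\in b^{-1}\langle uv\rangle$.
Squaring gives $v=u^{-1}=u$, a contradiction.
\end{proof}

\subsection{Two cycles in a torus}

By~\eqref{eq:assume} some generator is not $q$-essential.
We fix such a generator~$s$ and note that it is 2-essential.

Let $m\geq 3$ be odd, and consider the Cartesian product of a 4-cycle, with \emph{columns} $0,1,2,3$, and an $m$-cycle, with \emph{rows} $0,\ldots,m-1$.
Within each row, the edges $12$ and~$30$ are labelled~$x$, and the edges $01$ and~$23$ are labelled~$s$.
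The edges from row~$l$ to row~$l+1$ are labelled~$y$, and they form \emph{gap~$l$}.
The words
\begin{align*}
w_1&:=x\,(sxyxsy)^{(m-1)/2}\,sxs\,y^{1-m}, \\
w_2&:=xsyy\,(xy)^{m-2}\,ysxy\,(xy)^{m-2},
\end{align*}
started in row~0 at column~1 and at column~0, respectively, trace Hamilton cycles.
They use the following edges within the rows:
\[
\begin{array}{c|cccc}
 & \text{row }0 & \text{row }1 & \text{rows }2,\ldots,m-2 & \text{row }m-1 \\ \hline
w_1 & 12,\,23,\,30 & 23,\,30 & 23,\,30 & 01,\,23,\,30 \\
w_2 & 23,\,30 & 01,\,30 & 12,\,30 & 12,\,30
\end{array}
\]
Moreover, $w_2$ crosses gap~0 in columns $1,2$, the odd gaps in columns $2,3$, and the remaining gaps in columns $0,1$, always forwards.

\begin{lemma}
\label{lem:noncyclic}
If $S$ is not 2-uniform and $G_2$ is not cyclic, then $\Cay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Choose a non-zero homomorphism $\psi:G\to\ZZ_2$ that maps $s$ to~0 and all other 2-essential generators to~1.
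If there are such generators, this is the sum of their indicators, and otherwise it exists because $\dim V_2(G)\geq 2$.
Put $X:=S\cap\psi^{-1}(1)\neq\emptyset$ and $Y:=(S-s)\setminus X$.
Then $Y\neq\emptyset$, as $S$ is not 2-uniform, and all elements of~$Y$ are $q$-essential.
We use the classes $X^\pm$, $\{s\}^\pm$ and~$Y$, we fix $x\in X$ and $y\in Y$, and we speak of $x$-layers, $s$-layers and $y$-layers.

In~$G/U$, the elements $x$ and~$s$ are involutions.
So $G/U=H\times\ZZ_m$ for a 2-group~$H$, where $\ZZ_m$ is generated by~$y_q$ and $m\geq q$ is a power of~$q$.
The elements $x,s$ are independent in~$V_2(H)$, but $x,s,y$ are not, as $S$ is not 2-uniform.
Hence $H=\langle x,s\rangle$ is dihedral, and $y_2$ lies in $\Phi(H)=\langle(xs)^2\rangle$, as $\psi$ and the indicator of~$s$ vanish on it.
Let $N$ be the preimage of~$\Phi(H)$ in~$G$.
Then $G/N=\ZZ_2^2\times\ZZ_m$, so $w_1$ and~$w_2$ are periodic modulo~$N$.
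Modulo $\langle(xs)^4\rangle$, the element~$y_2$ is central of order at most~2.
Both words contain an even number of letters~$y^{\pm 1}$, and after deleting these they reduce to~$(xs)^2$.
So both shifts generate~$N/U$, and by Lemma~\ref{lem:word}~(iii) both words give rings over~$U$.
If $G_q\cap U$ is trivial, then $|Y|=1$, and Proposition~\ref{prop:witte} applies to the spanning ring in Case~1.
We therefore assume that $U_q\neq 1$.

\textbf{Case 1:} $|Y|=1$.
We use~$w_1$.
It is covering, so the ring is spanning.
Group the $x$-layers and $s$-layers into $2m$ non-empty \emph{bundles} according to their class and row.
Layers in one bundle have the same space~$W_q$, and conjugation by~$y$ moves these spaces up by one row.
Call the $x$-bundle of row~0 and the $s$-bundle of row~$m-1$ \emph{special}.
By the table, each special bundle has at least two layers, and together they are 2-spanning.

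Take a maximal set of bundles that is not $q$-spanning, and let $J$ be its complement.
Every translate of~$J$ by some number of rows is again the complement of such a set.
If $|J|\geq 3$, translate~$J$ so that it contains a special bundle.
Then $J$ has at least four layers, and Lemma~\ref{lem:criterion}~(ii) applies.
If $|J|\leq 2$, then one of the $m\geq 3$ translates of~$J$ contains no special bundle, and Lemma~\ref{lem:criterion}~(i) applies.

\textbf{Case 2:} $|Y|\geq 2$.
We use~$w_2$.
It 2-covers all three classes, and it $q$-covers $X^\pm$ and~$Y$.
As $s$ is not $q$-essential, the $q$-part of $G/\Delta_G(\{X^\pm,Y\})$ is cyclic, so all conjugates of~$s_q^2$ agree in it.
Hence the ring is spanning.

The family~$I_0$ of all $x$-layers and $s$-layers is not $q$-spanning, because the indicator of an element of~$Y$ is constant on these layers and non-zero on~$U$.
Add the $y$-layers of entire gaps to~$I_0$ for as long as the family does not become $q$-spanning.
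Let $I$ be the result, and let $J\neq\emptyset$ be the set of remaining gaps.
Each gap has at least two layers, all with the same space~$W_q$.
So for $|J|\geq 2$, Lemma~\ref{lem:criterion}~(ii) applies.
If $|J|=1$ and $m\geq 5$, or if $J=\{0\}$, then the gaps outside of~$J$ are crossed in all four columns.
Then $I$ is 2-spanning, and Lemma~\ref{lem:criterion}~(i) applies.

For $|J|=1$ and $m=3$ we show that $W_q(I_0)$ is invariant under conjugation by~$y$, which allows us to translate~$J$ to~$\{0\}$.
The subspace~$W$ given by the $x$-layers is invariant, as they occur in all rows.
Let $v_l$ be the image of $y^ls_qy^{-l}$ in~$V_q(U)$, so that $W_q(I_0)=W+\langle v_0,v_1\rangle$.
The transfer is a homomorphism $\tau:G_q\to V_q(U)$ that maps each $g\in U_q$ to the sum of the images of $y^lgy^{-l}$ for $l=0,1,2$.
It factors through~$V_q(G)$, and it maps the $q$-parts of the elements of~$X$ into~$W$.
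In~$V_q(G)$, the element~$s$ is a linear combination of~$X$, since $s$ is not $q$-essential and all elements of~$Y$ are.
Hence $v_0+v_1+v_2=\tau(s_q)\in W$.
This gives $v_2\in W_q(I_0)$, as required.
\end{proof}

If $G_2$ is cyclic, then it is central and generated by~$s_2$.
The other generators vanish in~$V_2(G)$, so they are $q$-essential, and their $q$-parts generate~$G_q$.

\begin{lemma}
\label{lem:cyclic}
If $G_2$ is cyclic of order at least~4, then $\Cay(G,S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $\chi:G\to\ZZ_4$ be the homomorphism with $\chi(s)=1$.
Then $S-s$ is the union of $X:=S\cap\chi^{-1}(2)$ and $Y:=S\cap\chi^{-1}(0)$.
We write $x$ and~$y$ for elements of these sets.

If $Y=\emptyset$, use the classes $X$ and~$\{s\}$, and put $N:=\ker\chi$.
The word $s^{-1}xsx$ is periodic and covering.
The group~$G/U$ is cyclic with non-trivial $q$-part $\langle x_q\rangle$, and the shift~$x^2$ generates~$N/U$.
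So Lemma~\ref{lem:word}~(iv) applies.

Now let $Y\neq\emptyset$.
Use the classes $Y$ and~$\{s\}$, and also $X^\pm$ if $X\neq\emptyset$.
Then $G/U$ is cyclic with $q$-part~$\langle y_q\rangle$.
Let $N$ be the kernel of the map $G\to\ZZ_4\times\ZZ_q$ given by~$\chi$ and the sum of the indicators of~$Y$.
We use the cycle~$w_2$ with $m=q$.

If $X\neq\emptyset$, we identify the columns $0,1,2,3$ with the elements $0,1,3,2$ of~$\ZZ_4$.
The two edges of~$w_2$ labelled~$s$ are then traversed as $s$ and~$s^{-1}$, and the shift modulo~$U$ is~$y^{2q}$.
It generates~$N/U$, as $x^2\in U$ forces $(G/U)_2=\ZZ_4$.

If $X=\emptyset$, we identify the columns with $0,1,2,3$ or with $0,-1,-2,-3$, and we traverse all edges within rows by~$s^{\pm 1}$.
The two possible shifts are $s^{\mp 4}y^{2q}$.
The 2-parts of both generate $(N/U)_2$, because $y_2\in\langle s_2^4\rangle$.
Their product is~$y^{4q}$, so one of them generates~$N/U$.

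In both cases the word is covering, and Lemma~\ref{lem:word}~(iii) gives a spanning ring over~$U$.
As $G_2$ is central and all gaps are crossed forwards, the $Y$-layers are mutual 2-twins, and so are the $X^\pm$-layers if $X\neq\emptyset$.
There are at least $2q$ and $2q-2$ of them, respectively, and all other layers are singletons.
So the ring is $q$-rich, and Proposition~\ref{prop:switch}~(d) applies.
\end{proof}

\subsection{Gluing two sheets}

It remains to treat $G=\ZZ_2\times G_q$.
For a ring~$\bT$ with $k$ layers over~$N$ and elements $z_1,\ldots,z_k\in N$, let $\Gamma(\bT,z)$ be the following graph.
It consists of two copies of the underlying graph of~$D(\bT)$, called \emph{sheets} 0 and~1, and of \emph{rungs} that join $(g,i)$ in sheet~0 to $(gz_i,i)$ and to $(gz_i^{-1},i)$ in sheet~1.
The next lemma glues the sheets without losing any switch.

\begin{lemma}
\label{lem:sheets}
Let $N$ be a $q$-group with $q$ odd, and let $\bT$ be a connected ring over~$N$ with an odd number~$k$ of layers, where $k|N|\geq 3$.
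Then $\Gamma(\bT,z)$ is Hamiltonian.
\end{lemma}

\begin{proof}
We use induction on~$|N|$.
For $N=1$ the graph is a prism, which is Hamiltonian.
Otherwise keep all layers of the ring~$\bB'$ from Lemma~\ref{lem:extend}.
Then $F\neq 1$ is cyclic, $D(\bB'/K)$ is a single cycle of odd length $L:=k|F|$, and Lemma~\ref{lem:lift} gives a spanning ring~$\bT'$ over~$K$ with $L$ layers.
If all $z_i$ lie in~$K$, then $\Gamma(\bT,z)$ has a spanning subgraph $\Gamma(\bT',z')$, where $z_j':=g_jz_{i_j}g_j^{-1}$ in the notation of the proof of Lemma~\ref{lem:lift}, and we apply induction.

So suppose that some $z_i$ is not in~$K$.
The quotient of our graph by~$K$ has the vertex set $\ZZ_L\times\{0,1\}$.
It contains the cycle with the edges $\{v,v+1\}$ in each sheet, and rungs from $(v,0)$ to $(v\pm\zeta(v),1)$.
Here $\zeta(v)\in k\ZZ_L$ depends only on $v$ modulo~$k$, because $F$ acts faithfully on the cycle by rotations through multiples of~$k$.
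Call $v$ \emph{twisted} if $\zeta(v)\neq 0$, and note that such~$v$ exist.
We construct a Hamilton cycle of the quotient that uses each edge $\{v,v+1\}$ in at least one of the two sheets.
By Lemma~\ref{lem:orbits}, this gives a ring over~$K$ that contains every layer of~$\bT'$ or its inverse.
This ring is spanning, and so it is Hamiltonian by Proposition~\ref{prop:witte}.

The distances between consecutive twisted vertices add up to~$k$ over one period, so one of them is odd.
We may thus assume that $0$ and~$j$ are consecutive twisted vertices, with $j\leq k$ odd.
Put $a:=\zeta(0)$ and $b:=\zeta(j)$.
For every $u\in k\ZZ_L$, the vertices strictly between $u$ and~$u+j$ form a ladder with an even number $j-1$ of straight rungs.
To \emph{cut sheet~$\varepsilon$ at~$u$} means to remove the paths from $u$ to $u+j$ in both sheets, and to insert the path from $(u,1-\varepsilon)$ to $(u+j,1-\varepsilon)$ that zigzags through the whole ladder.
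This opens the cycle of sheet~$\varepsilon$ between $(u,\varepsilon)$ and $(u+j,\varepsilon)$, it only lengthens the other cycle, and it leaves each edge $\{v,v+1\}$ in use in some sheet.
Cuts at different~$u$ do not interfere.

If $b=\pm a$, cut sheet~1 at~0 and sheet~0 at~$a$.
The rungs $(0,1)(a,0)$ and $(j,1)(a+j,0)$ join the two resulting paths to a Hamilton cycle.

Otherwise $0,a,b,a+b$ are distinct.
Cut sheet~1 at $0$ and~$a+b$, and cut sheet~0 at $a$ and~$b$.
We traverse the four resulting paths as
\[
(j,1)\rightsquigarrow(a+b,1),\quad (b,0)\rightsquigarrow(a+j,0),\quad (a+b+j,1)\rightsquigarrow(0,1),\quad (a,0)\rightsquigarrow(b+j,0),
\]
those of sheet~1 forwards and those of sheet~0 backwards.
The end of each path is joined to the start of the cyclically next one by a rung, so we obtain the required Hamilton cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cayley}}
\label{sec:proof-cayley}

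It only remains to check that the cases are exhaustive.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let $G=P\times Q$.
We may assume that $S$ is a minimal generating set.
If $|G|$ is a prime power, apply Proposition~\ref{prop:witte} to the ring~$(S)$.
By Lemma~\ref{lem:uniform} we may then assume~\eqref{eq:assume}.
Lemma~\ref{lem:odd} covers odd~$|G|$, and Lemmas~\ref{lem:bipartite}, \ref{lem:noncyclic} and~\ref{lem:cyclic} cover even~$|G|$ unless $|G_2|=2$.
In this last case, $S-s$ is a generating subset of~$G_q$, and $\Cay(G,S)=\Gamma(\bT,z)$ for the connected ring $\bT=(S-s)$ over~$G_q$ and $z_1=s_q$.
So Lemma~\ref{lem:sheets} applies.
\end{proof}

\section{Vertex stabilizers}
\label{sec:stab}

In this section we pass from Cayley graphs to arbitrary transitive actions.

\subsection{Lifting through the stabilizers}

The following lemma shows that a subgroup generated by vertex stabilizers brings its own switches, so that any Hamilton cycle of the quotient will do.

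\begin{lemma}
\label{lem:stab}
Let $G$ be a nilpotent vertex-transitive group of automorphisms of a digraph~$\Gamma$, and let $M$ be a normal subgroup of~$G$ that is generated by its vertex stabilizers~$M_v$.
If $M$ has at least two orbits, and they can be ordered cyclically with an arc from each orbit to the next, then $\Gamma$ is Hamiltonian.
\end{lemma}

\begin{proof}
We use induction on~$|M|$, the case $M=1$ being trivial.
Let $\Lambda$ be the spanning subdigraph formed by all arcs that lead from an orbit to the next one.
Every vertex has an out-neighbour in the next orbit, so a weak component of~$\Lambda$ meets all orbits.
Its setwise stabilizer in~$M$ therefore contains an $M$-conjugate of every~$M_v$.
This stabilizer has normal closure~$M$, so it equals~$M$, and $\Lambda$ is connected.

As $G$ is nilpotent, it has a normal subgroup $M'\leq M$ of prime index in~$M$, say~$p$.
Some $M_v$ is not contained in~$M'$, and by conjugation in~$G$ none is.
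So $M'$ has the same orbits as~$M$.
Let $M''$ be the normal subgroup of~$G$ generated by all~$M'_v$.
It contains the $q$-parts of all~$M_v$, which generate the $q$-part of~$M$, so $N:=M'/M''$ is a $p$-group.
Moreover, $N$ acts freely on the orbits of~$M''$.
By Lemma~\ref{lem:orbits}, with the largest possible layers, the quotient of~$\Lambda$ by~$M''$ has the form~$D(\bT)$ for a ring~$\bT$ over~$N$.
The further quotient $D(\bT/\Delta(\bT))$ is connected and is a disjoint union of cycles, so the shift generates $N/\Delta(\bT)$.
Hence $\bT$ is connected, and Proposition~\ref{prop:witte} orders the orbits of~$M''$ cyclically with an arc from each to the next.
As $M''$ is generated by its vertex stabilizers, we can apply induction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:transitive} and~\ref{thm:directed}}

Both theorems now reduce to their Cayley versions.

\begin{proof}[Proof of Theorems~\ref{thm:transitive} and~\ref{thm:directed}]
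Let $G$ be a nilpotent vertex-transitive group of automorphisms of~$\Gamma$.
The orbits of a Sylow subgroup of~$G$ all have the same size, which divides~$p^aq^b$, so $|G|$ has no prime divisors other than $p$ and~$q$.
Let $M$ be generated by all vertex stabilizers of~$G$.
It is the normal closure of a proper subgroup, so $M\neq G$.
The group~$G/M$ acts regularly on the orbits of~$M$, and hence the quotient of~$\Gamma$ by~$M$ is a connected Cayley digraph of~$G/M$.
By Lemma~\ref{lem:stab} it suffices to show that this quotient is Hamiltonian.

If $\Gamma$ is a graph, this follows from Theorem~\ref{thm:cayley} for $|G/M|\geq 3$, and it is trivial for $|G/M|=2$.

If $\Gamma$ is a digraph of period $k\geq 3$, then it is strongly connected, as it is finite, connected and vertex-transitive.
So its vertices split uniquely into $k$ cyclically ordered classes such that all arcs lead from one class to the next.
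Automorphisms rotate these classes, which gives a homomorphism $G\to\ZZ_k$ that vanishes on~$M$.
It shows that the generating set of the quotient is $k$-uniform, and Lemma~\ref{lem:uniform} applies.
\end{proof}

\end{document}
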